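\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Su}{\operatorname{SU}}
\newcommand{\So}{\operatorname{SO}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
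\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[K\"ahler structures for $\Su(2)$ and $\So(3)$ actions]
{Existence and K\"ahler structures for complexity one Hamiltonian
$\Su(2)$ and $\So(3)$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all compact connected six dimensional Hamiltonian $\Su(2)$- and
$\So(3)$-manifolds with finite principal stabilizer, completing Chiang's
uniqueness theorem. We then determine exactly which of them carry an invariant
compatible complex structure.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let a compact connected Lie group $K$ act on a compact connected symplectic
manifold $(M,\omega)$ with an equivariant moment map
$\Phi\colon M\to\mathfrak k^*$. Two such manifolds are \textbf{isomorphic} if
some equivariant symplectomorphism intertwines their moment maps. The
\textbf{complexity} of $M$ is $k$ if a generic nonempty reduced space has
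dimension $2k$. We call $M$ \textbf{invariantly K\"ahler} if it has a
$K$-invariant integrable complex structure compatible with $\omega$.

In low complexity one asks for invariants that determine $M$, for the values
these invariants take, and for the values that come from K\"ahler manifolds.
Delzant \cite{D} answered all three questions for toric manifolds, and Karshon
\cite{K} for circle actions on four-manifolds. In both settings every manifold
is invariantly K\"ahler. Karshon and Tolman \cite{KT} proved uniqueness and
existence for tall complexity one torus actions, and Knop \cite{Kn} for
complexity zero actions of any $K$. Tolman \cite{To} and Woodward \cite{W} found
six dimensional examples that are not invariantly K\"ahler, for a two-torus and
for $\operatorname{U}(2)$ respectively. K\"ahler criteria in complexity zero are
given in \cite{CPV, GVW}.

For $\Su(2)$ and $\So(3)$, Iglesias \cite{Ig} treated $\So(3)$ actions in
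dimension four and actions with principal stabilizer a circle. Chiang \cite{Ch}
found a complete set of invariants in dimension six when the principal
stabilizer is finite. Her theorem answers the first question. In this paper we
answer the other two.

From now on $K=\Su(2)$, and $T\subset K$ is the diagonal circle. A
\textbf{space} is a compact connected six dimensional Hamiltonian $K$-manifold
with finite principal stabilizer. The center may act trivially, so $\So(3)$
actions are included. The principal stabilizer is a cyclic group
$\Z_d\subset T$. Spaces with $0\notin\Phi(M)$ are induced from Karshon's
four-manifolds (Proposition \ref{P:empty}). The remaining spaces are described
by the following data.

The \textbf{core} of a space is the type of its zero fiber $\Phi^{-1}(0)$. The
cores are listed in Table \ref{Ta:core} and explained in Section \ref{S:zero}.
Cores I and II are \textbf{short}: the zero fiber is one orbit. The others are
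\textbf{tall}. A core determines $d$, a genus $g$, a rational number $e$, and a
list of fractions in $(0,1)$, its \textbf{roots}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|l|}\hline
\emph{core} & $d$ & \emph{genus} & $e$ & \emph{roots}\\ \hline\hline
I$(\Gamma)$, $\Gamma$ finite, $-\mathrm I\in\Gamma$ & 2 & 0 & $4/|\Gamma|$ &
$1/r$ for each cone point\\
 & & & & of order $r$ in $\C P^1/\Gamma$\\ \hline
I$(\Z_n)$, $n$ odd & 1 & 0 & $1/n$ & $\frac{n+1}{2n}$, $\frac{n+1}{2n}$\\ \hline
II$(n)$, $n$ even & 2 & 0 & $2/n$ & $2/n$\\ \hline
II$(n)$, $n$ odd & 1 & 0 & $1/(2n)$ & $\frac{n+1}{2n}$, $\frac12$\\ \hline\hline
III$(g,e)$, $e\in\Z$ & 1 & $g$ & $e$ & none\\ \hline
IV$(g)$ & 4 & $g$ & $0$ & none\\ \hline
V$(g,\alpha,\beta,\tau)$ & 2 & $g$ & $-\alpha/2$ &
$\frac12$, taken $\beta$ times\\ \hline
\end{tabular}
\vspace{.2cm}
\caption{The cores. Here $n\ge1$, and roots equal to $1$ are discarded. In core
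V, $\alpha,\beta\ge0$, $\alpha+\beta$ is even, and $\tau\in\{0,1\}$, with
$\tau=1$ if $\alpha+\beta>0$ and $\tau=0$ if $\alpha=\beta=g=0$.}
\label{Ta:core}
\end{table}

Given $L>0$, a \textbf{chain} is a sequence of reduced fractions $m_i=b_i/k_i$
together with real \textbf{levels} $a_i$, such that
\[
1\ge m_0>\dots>m_r\ge0,\qquad b_{i-1}k_i-b_ik_{i-1}=1,\qquad
0<a_1<\dots<a_r<L .
\]
We require $m_0>0$, and $r\ge1$ if $m_0=1$. The chain is \textbf{rooted} if
$m_0<1$, and \textbf{closed} if $m_r=0$. A chain records a string of exceptional
orbits, as in Karshon's graphs.

A \textbf{diagram} consists of a core, a number $L>0$, a number $\rho_0$ that is
zero for a short core and positive for a tall one, and a finite unordered family
of chains. The first terms of the rooted chains must be exactly the roots of the
core, with multiplicity. Put
\begin{equation}\label{E:rho}
\rho(t)=\rho_0+et-\sum_{\text{chains}}\ \sum_{i=1}^r
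\frac{\max(t-a_i,0)}{k_{i-1}k_i},\qquad 0\le t\le L .
\end{equation}
The diagram is \textbf{admissible} if one of the following holds.
\begin{enumerate}
\item[(a)] $\rho(L)>0$ and every chain is closed.
\item[(b)] $\rho(L)=0$, $g=0$, at most two chains are not closed, and
$\rho'(L)=-1/(\kappa_1\kappa_2)$. Here $\kappa_1,\kappa_2$ are the last
denominators $k_r$ of these chains, and a missing one is taken to be $1$.
\end{enumerate}
In Sections \ref{S:cross} and \ref{S:zero} we attach a diagram to each space
whose moment image contains zero.

\begin{theorema}[Classification]
The diagram defines a bijection from the isomorphism classes of spaces with
$0\in\Phi(M)$ onto the admissible diagrams.
\end{theorema}

\begin{remark}
Injectivity is deduced from Chiang's theorem. What Theorem A adds is the
description of the image.
\end{remark}

Suppose the core is short. Call a chain \textbf{steep} if $r\ge1$ and $dk_1>2$.
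Let $\delta=1$ for the cores II$(n)$ with $n$ even, and $\delta=0$ otherwise.
Consider two conditions.
\begin{enumerate}
\item[(K1)] No rooted chain is steep, except possibly the chain with
$m_0=\frac12$ for a core II$(n)$ with $n$ odd.
\item[(K2)] For every $t$,
\[
\#\{\text{steep unrooted chains with }a_1\le t\}
\le\delta+\#\{\text{closed chains with }a_r<t\}.
\]
\end{enumerate}
Our main result is the following. It makes no assumption on the class $[\omega]$.

\begin{theoremb}[K\"ahler criterion]
For a space $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is invariantly K\"ahler.
\item $M$ is isomorphic to a smooth projective $\Sl(2,\C)$-threefold with a
$K$-invariant K\"ahler form.
\item The zero fiber is empty, or it is tall, or it is short and the diagram
satisfies \textup{(K1)} and \textup{(K2)}.
\end{enumerate}
\end{theoremb}

\begin{corollary}\label{C:chern}
If $c_1(M)$ is positive on every orbit that is a symplectic two-sphere, then the
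space $M$ is invariantly K\"ahler. In particular, if $[\omega]=c_1(M)$, the
action comes from an algebraic $\Sl(2,\C)$ action on a Fano threefold.
\end{corollary}

For the monotone case, compare the conjecture of Fine and Panov \cite{FP} and
Cho's theorem on semifree circle actions \cite{Cho}.

One might hope that condition (3) also governs compatible complex structures
that are not invariant, or that are only $T$-invariant. Both statements are
false.

\begin{theoremc}
Give the blowup of $\C P^3$ along a line the toric K\"ahler form of blowup size
$\epsilon$. For all small $\epsilon>0$ it has a Hamiltonian $\So(3)$ action
whose maximal torus acts holomorphically, but which preserves no K\"ahler
structure at all.
\end{theoremc}

We do not determine which spaces have a compatible complex structure that is not
invariant.

Section \ref{S:obstruction} shows that (K1) and (K2) are necessary. As in
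\cite{To}, the obstruction comes from the closure of a descending manifold. Here
we show that a steep chain forces this closure to be invariant under
$\Sl(2,\C)$. Sections \ref{S:models}--\ref{S:threefold} contain the
constructions. They use the divisorial polytopes of Ilten and S\"u\ss\
\cite{IS}, the invariant valuations of Luna and Vust \cite{LV}, and the link
between cross-sections and unipotent invariants found by Guillemin, Jeffrey and
Sjamaar \cite{GJS}. For the algebraic theory of $\Sl(2,\C)$-threefolds, see
\cite{LV, MU, MJ, Ti}.

\section{The symplectic cross-section}\label{S:cross}

Circles have period one. Weights are those of coordinate functions, and a
coordinate $z$ of weight $w$ contributes $\pi w|z|^2$ to the moment map. We
identify $\mathfrak k^*$ with $\R^3$ so that $\mathfrak t^*=\R\be_1$, the weight
lattice is $\Z\be_1$, and $x_2+ix_3$ has weight $2$. The moment map of $T$ is
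$H=\langle\Phi,\be_1\rangle$.

Let $M$ be a space. Its \textbf{cross-section} $X=\Phi^{-1}(\R_{>0}\be_1)$ is a
connected symplectic four-manifold. We have
$M\smallsetminus\Phi^{-1}(0)=K\times_TX$, and the Hamiltonian structure on this
set is determined by that of $X$ \cite{GS, LMTW}. On $X$ we have $H=|\Phi|$, and
all stabilizers lie in $T$. The circle $S^1=T/\Z_d$ acts effectively on $X$ with
moment map $h=H/d$. The \textbf{level} of a point is its value of $h$.

\begin{proposition}\label{P:empty}
The spaces with $0\notin\Phi(M)$ are the manifolds $K\times_TX$, where $d\ge1$
and $X$ is a compact connected four-manifold with an effective Hamiltonian
action of $T/\Z_d$ and $h>0$. They all satisfy condition \textup{(2)} of
Theorem B.
\end{proposition}

\begin{proof}
For any such $X$, reduce $\C^2\times X$ by the circle with moment map
$\pi|u|^2-dh$, where $dh$ is the product of $d$ and $h$. The result is a space
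with cross-section $X$. By \cite{K}, $X$ has an invariant compatible complex
structure, for which it is a rational or ruled surface. The reduced space is
then K\"ahler, and it is the projective threefold
$((\C^2\smallsetminus0)\times X)/\C^*$.
\end{proof}

Assume from now on that $0\in\Phi(M)$. Then $h\colon X\to(0,L]$ is proper and
onto, where $L=\max h$, and each local extremum of $h$ is global \cite{LMTW}.
The local analysis of \cite[Section 2]{K} gives the following picture. The
\textbf{top} $h^{-1}(L)$ is a point or a surface. The other fixed points are
finite in number and have weights $(-k,k')$ with $k,k'$ positive and coprime. We
call them \textbf{vertices}. At a vertex $x$ the weights of $T$ on $T_xM$ are
\begin{equation}\label{E:weights}
-2,\quad -dk,\quad dk' .
\end{equation}
An \textbf{edge} is a component of the set of points with stabilizer
$\Z_k\subset S^1$, for some $k\ge2$. It is a cylinder. Its upper end is an
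isolated fixed point, and at its lower end it reaches a vertex or level zero. If
$\Z_k$ has weight $w$ on the normal line, the \textbf{label} of the edge is the
fraction $b/k\in(0,1)$ with $bw\equiv1\pmod k$.

For a vertex with weights $(-k,k')$ there is a unique pair
$1\ge b/k>b'/k'\ge0$ with $bk'-b'k=1$. If $k\ge2$, the edge below the vertex has
label $b/k$. If $k'\ge2$, the edge above it has label $b'/k'$. So each connected
component of the union of the edges and vertices defines a chain, whose levels
$a_i$ are those of its vertices. The chain is rooted exactly when the component
reaches level zero. It is closed exactly when the component does not reach the
top.

Let $\rho(t)$ be the area of $h^{-1}(t)/S^1$. By the Duistermaat--Heckman
theorem, $\rho$ is continuous and piecewise affine. At a regular level,
functions of weight $w$ on $h^{-1}(t)$ are the sections of an orbifold line
bundle of degree $w\rho'(t)$. Each vertex lowers the slope by $1/(kk')$. So
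$\rho$ has the form \eqref{E:rho}, with $\rho_0=\rho(0)$ and $e=\rho'(0)$. All
reduced spaces that are not points have the same genus $g$ \cite{Ch}.

\begin{lemma}\label{L:top}
Condition \textup{(a)} holds if the top is a surface, and condition \textup{(b)}
holds if it is a point.
\end{lemma}

\begin{proof}
A fixed surface has normal weight $-1$, so no edge ends on it, and its area is
$\rho(L)$. Near an isolated maximum with weights $-\kappa_1,-\kappa_2$, the
reduced spaces are spheres of area $(L-t)/(\kappa_1\kappa_2)$. One edge ends
there for each $\kappa_i\ge2$.
\end{proof}

\section{The zero fiber}\label{S:zero}

We recall the local models along $\Phi^{-1}(0)$ from
\cite[Sections 2, 4 and 5]{Ch}. Let $N(T)$ be the normalizer of $T$, and let
$\C_n$ be the representation of weight $n$. If the zero fiber is one orbit, its
model is one of the following.
\begin{itemize}
\item[I.] $K\times_\Gamma\R^3=T^*(K/\Gamma)$, with $\Gamma\subset K$ finite and
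defined up to conjugacy. If $-\mathrm I\notin\Gamma$, then $\Gamma$ is cyclic of
odd order.
\item[II.] $K\times_T(\R^2\times\C_n)$, where we may take $n\ge1$.
\end{itemize}
Otherwise $\Phi^{-1}(0)/K$ is a closed oriented surface of genus $g$, and there
are three cases.
\begin{itemize}
\item[III.] Every orbit has the model $\C^2\times\C$.
\item[IV.] Every orbit has the model $(K\times_{N(T)}\R^2)\times\C$.
\item[V.] There are $\alpha$ orbits with the model $\C^3=\R^3\otimes\C$, and
$\beta$ orbits with the model $K\times_{N(T)}(\R^2\times\C)$, where $N(T)/T$
acts on $\C$ by sign. All other orbits have the model
$(K\times_T\R^2)\times\C$.
\end{itemize}
In case V, remove the $\alpha+\beta$ exceptional points from the surface. Over
the rest, the zero fiber is a sphere bundle, and its $T$-fixed points form a
double cover. The class $w_1$ of this cover is the first Stiefel--Whitney class
of \cite{Ch}. It is nonzero on a small loop around each removed point, so
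$\alpha+\beta$ is even. Put $\tau=0$ if $w_1=0$, and $\tau=1$ otherwise. This
defines the \textbf{core} of $M$; in case III we include $e$ as a parameter.

\begin{proposition}\label{P:table}
The numbers $d,g,e$ are as in Table \ref{Ta:core}, and the roots are the labels
of the edges that reach level zero. Moreover $\rho_0=0$ for a short core and
$\rho_0>0$ for a tall core.
\end{proposition}

\begin{proof}
The cross-section of $T^*K$ is $\C^2\smallsetminus0$. Here $H=\pi|u|^2$, the
circle $T$ acts by scalars, and right translations act by the standard
representation.

\emph{Core I.} Near level zero, $X$ is $(\C^2\smallsetminus0)/\Gamma$. Thus
$d=|\Gamma\cap\{\pm\mathrm I\}|$, and the reduced space at level $t$ is
$\C P^1/\Gamma$, with area $d^2t/|\Gamma|$. A line over a cone point of order
$r$ has stabilizer $\{\operatorname{diag}(\zeta,\zeta^{-1}):\zeta^{dr}=1\}$ in
$\Gamma$, in a suitable basis. Modulo this group the scalar $\zeta$ acts as
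$\operatorname{diag}(1,\zeta^2)$. So the corresponding edge has stabilizer
$\Z_r\subset S^1$ and normal weight $2/d$.

\emph{Core II.} The model is the reduction of $T^*K\times\C_n$ by $T$. Near
level zero, $X$ is therefore
\[
\{(u,z): u\ne0,\ |u_1|^2-|u_2|^2=n|z|^2\}/T,
\]
where this $T$ has weights $(1,-1,-n)$. Thus $d=\gcd(2,n)$. The reduced space is
a hemisphere of $\C P^1/\Z_n$ with its boundary collapsed, and has area
$d^2t/(2n)$. The pole behaves as in core I. Along $z=0$ the stabilizer is
$\{\pm\mathrm I\}$, which gives an edge with label $\frac12$ when $d=1$.

\emph{Tall cores.} Near a generic orbit of the zero fiber, the model is a
product with a disc. Every nearby reduced space contains this disc, so
$\rho_0>0$. The values of $d$ and the roots are read off from the models. Only
$K\times_{N(T)}(\R^2\times\C)$ contains an edge, and that edge has $k=2$. In
core III the circle acts freely near level zero, so $e\in\Z$.

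It remains to find $e$ in cores IV and V. On each model define an equivariant
map $B$ to the quadratic forms on $\R^3$. Take
$\langle\gamma\be_1,\cdot\rangle^2$ at $[\gamma,\mu,z]$, and take
$\langle\operatorname{Re}v,\cdot\rangle^2+\langle\operatorname{Im}v,\cdot\rangle^2$
at $v\in\C^3$. At a point of the zero fiber that is not $K$-fixed, each of these
is a positive multiple of $\langle\nu,\cdot\rangle^2$, where $\nu$ spans the Lie
algebra of the stabilizer. Patch the maps with an invariant partition of unity,
using only the second formula near the $K$-fixed points.

The function $\psi(x)=B_x(\be_2+i\be_3)$ on $X$ has weight $4/d$ for $S^1$.
Since $\Phi([\gamma,\mu,z])\perp\gamma\be_1$, we have $\nu\perp\be_1$ at each
limit point of $X$ in the zero fiber that is not $K$-fixed. So on a low level
set, $\psi$ can vanish only near the $K$-fixed points. There we put
$v_\pm=v_2\pm iv_3$ and find
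\[
X=\{v_1=0,\ |v_+|>|v_-|\},\qquad \psi=v_+\bar v_- .
\]
Each $K$-fixed point thus contributes one zero of index $-1$. Hence $2e=-\alpha$
in core V, and $e=0$ in core IV.
\end{proof}

So every space with $0\in\Phi(M)$ has a diagram, which is admissible by Lemma
\ref{L:top}. For uniqueness we use the main theorem of \cite{Ch}. There an orbit
is exceptional if its stabilizer is strictly larger than those of the nearby
orbits in its moment fiber. The isotropy skeleton is the set of exceptional
orbits in $M/K$, labeled by the isotropy representations and by $|\Phi|$.

\begin{theorem}[{\cite[Theorem B]{Ch}}]\label{T:chiang}
Two spaces with the same moment image are isomorphic if the following data
agree: the Duistermaat--Heckman function, the genus, the isotropy skeleton, the
principal stabilizers of the space and of its zero fiber, and, for core
\textup{V}, the class $w_1$.
\end{theorem}

\begin{corollary}\label{C:unique}
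Spaces with the same diagram are isomorphic.
\end{corollary}

\begin{proof}
The skeleton consists of the exceptional orbits in the zero fiber, one interval
for each chain, and the top if it is isolated. The chains that are not closed
end at the top. For a short core, the rooted chains start at the one orbit in
the zero fiber. For core V, they start at the $\beta$ orbits with stabilizer
$N(T)$, one at each. The diagram gives all the isotropy representations. Hence
it determines all the data in Theorem \ref{T:chiang}, except perhaps $w_1$.

Identify the two reduced surfaces at zero, preserving orientations and matching
the exceptional points as the skeletons dictate. The two classes $w_1$ then
differ by a class on the closed surface. If $\alpha+\beta>0$, pushing an
exceptional point around a loop adds the Poincar\'e dual of the loop to $w_1$.
If $\alpha+\beta=0$, the mapping class group acts transitively on the nonzero
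classes. In both cases the identification can be chosen to match the classes.
\end{proof}

\section{The obstruction}\label{S:obstruction}

In this section $M$ has a short core and an invariant compatible complex
structure. The action extends to a holomorphic action of $G=\Sl(2,\C)$. Let
$\xi_0,\xi_+,\xi_-$ be the holomorphic vector fields of a generator of $T$ and
of the two root vectors. The section
\[
\Omega=\xi_0\wedge\xi_+\wedge\xi_-
\]
of the anticanonical bundle is $G$-invariant. Let $Z$ be its zero set.

\begin{lemma}\label{L:Z}
The section $\Omega$ is not identically zero. For core \textup{I}, $Z$ misses
the zero fiber. For core \textup{II}, exactly one irreducible component of $Z$
meets the zero fiber, and a generic point of that component has a stabilizer of
order $2$ in $K$.
\end{lemma}

\begin{proof}
The zero fiber is an isotropic orbit, so it is totally real. For core I this
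gives $\Omega\ne0$ along it. For core II let $y$ be a $T$-fixed point of the
zero fiber. The vectors $\xi_\pm(y)$ are independent. The field $\xi_0$ vanishes
at $y$, and its linearization is nonzero on the quotient of $T_yM$ by their
span, because $n\neq0$. So $\Omega$ vanishes to first order at $y$. Hence $Z$ is
smooth along the connected set $K\cdot y$, with weights $\pm2$ on $T_yZ$. The
slice theorem gives the stabilizer.
\end{proof}

The irreducible components of $Z$ are $G$-invariant surfaces. The smooth locus
of such a component $E$ is connected, so it has a principal $K$-stabilizer. We
write $o(E)$ for the order of this stabilizer.

\begin{lemma}\label{L:local}
Let $x$ be a vertex with weights $(-k,k')$. There are holomorphic coordinates
$z_0,z_1,z_2$ at $x$, with the weights \eqref{E:weights}, such that the germs
$B_x^-=\{z_2=0\}$ and $B_x^+=\{z_1=0\}$ have the following properties.
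\begin{enumerate}
\item Every branch of $Z$ at $x$ is $B_x^-$ or $B_x^+$.
\item If a component $E$ of $Z$ contains $B_x^+$, then $o(E)=dk'$. If it
contains $B_x^-$, then $o(E)=dk$, and $x$ is not a minimum of $|\Phi|$ on $E$.
\item If $dk'>2$, then $B_x^-\subset Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label $\xi_\pm$ so that $\xi_\pm(x)$ lies in the summand of $T_xM$ of weight
$\pm2$. The Hessian of $H$ is negative on $T_x(K\cdot x)$, which lies in the
span of these two vectors. So $\xi_-(x)\ne0$. Take a $T$-invariant complex
surface through $x$ transverse to $\xi_-(x)$, and linearize the action on it by
coordinates $z_1,z_2$. Let $z_0$ be the complex time of the flow of $\xi_-$.
Then $T$ acts linearly and $\xi_-=\partial_0$.

A branch of $Z$ is invariant under $\partial_0$ and under $T^\C$. It is
therefore the product of the $z_0$-axis with an orbit closure through the origin
of the $(z_1,z_2)$-plane. The weights on this plane have opposite signs, so the
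orbit closure is an axis. This proves (1).

If $B_x^\pm$ is a branch of $Z$, it is invariant under the local action of $K$.
So it meets $X$ transversally, in a real surface on which $T$ rotates with speed
$dk'$ or $dk$, respectively. This gives $o(E)$. Both weights on $B_x^-$ are
negative, so $|\Phi|=H$ has a strict maximum at $x$ on $B_x^-\cap X$. This
proves (2).

Write $\Omega=\varphi\,\partial_0\wedge\partial_1\wedge\partial_2$. By
invariance, $\varphi$ is independent of $z_0$ and has weight $-2-dk+dk'$. Also
$\varphi(0)=0$, because $\xi_0(x)=0$. If $z_2$ does not divide $\varphi$, then
$\varphi$ contains a monomial $z_1^j$ with $j\ge1$. Comparing weights gives
$dk'=2-(j-1)dk\le2$. This proves (3).
\end{proof}

\begin{proposition}\label{P:necessary}
The diagram of $M$ satisfies \textup{(K1)} and \textup{(K2)}.
\end{proposition}

\begin{proof}
Let $x$ be the first vertex of a steep chain, with weights $(-k,k')$. By Lemma
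\ref{L:local}, some component $E_x$ of $Z$ contains $B_x^-$, and $o(E_x)=dk$.
The points that flow up to $x$ under the gradient of $H$ form a complex cell
with germ $B_x^-$. On a compact K\"ahler manifold, such a cell is Zariski open
in its closure, which is an irreducible analytic set \cite{CS}. This closure is
$E_x$. The cells of different fixed points are disjoint, so $E_x$ determines $x$.

Let $y$ be a minimum of $|\Phi|$ on $E_x$. There are two cases.
\begin{itemize}
\item[(i)] $\Phi(y)=0$. By Lemma \ref{L:Z} the core is II, $dk=2$, and $E_x$ is
the one component that meets the zero fiber.
\item[(ii)] $\Phi(y)\neq0$. We may take $y\in X$. The gradient flow of
$|\Phi|^2$ preserves the $G$-orbits, and hence $E_x$. So $y$ is a critical point
of $|\Phi|^2$, which means that it is fixed by $T$. By Lemma \ref{L:local}(2),
$h(y)<h(x)$. Thus $y$ is a vertex, and the germ of $E_x$ at $y$ is $B_y^+$. It
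follows that $y$ determines $E_x$, and that the positive weight at $y$ is $k$.
\end{itemize}

Suppose the chain is rooted, so that $k\ge2$. Every stabilizer on $E_x$ contains
a conjugate of $\Z_{dk}$. In case (ii) the set $E_x\cap X$ is connected, since
its quotient by $T$ is $E_x/K$. So $x$ and $y$ lie on one component of the fixed
set of $\Z_k\subset S^1$ in $X$. But the component through $x$ consists of $x$
and an edge that descends to level zero. This contradiction shows that (i)
holds, so $d=1$ and $k=2$. That is the exception allowed in (K1).

Suppose the chain is unrooted, so that $k=1$. Case (i) requires $\delta=1$, and
it occurs for at most one chain. In case (ii), $y$ is the last vertex of a
closed chain, it lies strictly below $x$, and it determines $x$. This gives (K2).
\end{proof}

\section{Complex models for the zero fiber}\label{S:models}

Let $U\subset G$ be the upper triangular unipotent subgroup. A submodule of a
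rational $G$-module is determined by its $U$-invariants, which are spanned by
highest weight vectors.

For each core we construct a smooth projective curve $\Sigma$ of genus $g$ and a
smooth $G$-threefold $W$. For a short core, $W$ is affine and we put $F=\cO(W)$.
For a tall core there is an invariant affine morphism $W\to\Sigma$, and $F$ is
the coordinate ring of its generic fiber.

\begin{proposition}\label{P:models}
There are such $\Sigma$ and $W$, a $U$-invariant rational function $f$ on $W$ of
weight $d$, a $\Q$-divisor $D=\sum m_p\,p$ on $\Sigma$, and numbers
$\theta_p\in\Q\cup\{\infty\}$ for $p\in\Sigma$, with the following properties.
\begin{enumerate}
\item The closed orbits of $W$, with their normal representations, are the
complexifications of the orbits of the core, with their symplectic slices. For
core \textup{V}, the $T$-fixed points give a double cover with the prescribed
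$\tau$.
\item $\deg D=e$, and the nonzero fractional parts of the $m_p$ are the roots.
\item For a short core,
$F^U=\bigoplus_{j\ge0}H^0(\Sigma,\lfloor jD\rfloor)f^j$. For a tall core,
$F^U=\C(\Sigma)[f]$, and
$\cO(W|_{\Sigma'})^U=\bigoplus_{j\ge0}H^0(\Sigma',\lfloor jD\rfloor)f^j$ for
each affine open $\Sigma'\subset\Sigma$.
\item For each rational $m\le\theta_p$ there is a $G$-invariant valuation
$v_{p,m}$ of $\C(W)$ with
\[
v_{p,m}(\chi f^j)=\ord_p\chi+mj\qquad(\chi\in\C(\Sigma)).
\]
\item For a tall core, $m_p\le\theta_p$ for all $p$. For core \textup{II} there
is a point $p_0$ where $m_{p_0}=\theta_{p_0}$, and this number has denominator
$2/d$. At all other points for a short core, $\theta_p=m_p-d/(2r_p)$, where
$r_p$ is the denominator of $m_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Core I.} Take $W=G/\Gamma$ and $\Sigma=\C P^1/\Gamma$. If $(x,y)$ is the
bottom row of a matrix in $G$, then $F^U=\C[x,y]^\Gamma$, and the weight of a
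form is its degree. The scalar group $\C^*/\Z_d$ acts faithfully on
$\C^2/\Gamma$. So there is a homogeneous $\Gamma$-invariant rational function
$f$ of degree $d$.

Fix $p\in\Sigma$. After a right translation, the line $y=0$ lies over $p$. Let
$r_p$ be the ramification index. Put $b_p=\ord_yf$ and $m_p=b_p/r_p$. Then
\begin{equation}\label{E:line}
\ord_y(\chi f^j)=r_p(\ord_p\chi+m_pj),
\end{equation}
which gives (3). Counting the zeros and poles of $f$ gives
$\deg D=d^2/|\Gamma|$. The leading term $x^{d-b_p}y^{b_p}$ of $f$ is invariant
under the stabilizer of the line, which is cyclic of order $dr_p$. So
$(2/d)b_p\equiv1\pmod{r_p}$. This gives (2), and shows that $r_p$ is the
denominator of $m_p$.

For (4) we use the formal curves of \cite{LV}. Given a rational
$\sigma\ge\frac12$ and $\varphi\in\cO(G)$, let $v_\sigma(\varphi)$ be the order
in $z$ of
\[
\gamma\longmapsto\varphi\left(\gamma
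\begin{pmatrix}z^{\sigma-1}&0\\z^{-\sigma}&z^{1-\sigma}\end{pmatrix}\right),
\]
viewed as a finite sum of rational powers of $z$ with coefficients in $\cO(G)$.
This is a $G$-invariant valuation. It takes the value $1-\sigma$ on $y$, and the
value $-\sigma$ on each linear form not proportional to $y$. So
$v_\sigma(P)=\ord_yP-\sigma\deg P$ for every binary form $P$. Thus
$v_\sigma/r_p$ is the required valuation for $m=m_p-\sigma d/r_p$, and we put
$\theta_p=m_p-d/(2r_p)$.

\emph{Core II.} Take $W=G\times_{T^\C}\C_n$, whose open orbit is $G/\Z_n$. Up to
exchanging $x$ and $y$, the ring $F^U$ is spanned by the monomials $x^ay^b$ with
$b-a\in n\Z_{\ge0}$. So it is cut out of $\C[x,y]^{\Z_n}$ by the condition
$\ord_yP\ge\frac12\deg P$. Let $p_0$ be the image of the line $y=0$. We keep the
data of I$(\Z_n)$, except that we lower $m_{p_0}$ to $\theta_{p_0}$. The
congruence above shows that $\theta_{p_0}=(2b_{p_0}-d)/(2r_{p_0})$ has
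denominator $2/d$. The degree of $D$ becomes $d^2/(2n)$.

\emph{Core III.} Let $D$ be an integral divisor of degree $e$, and let $W$ be
the total space of $\C^2\otimes\cO(-D)$. Then $F=\C(\Sigma)[x,y]$, and $f$ is
the $U$-invariant coordinate. For every $m$, the Gauss extension of $\ord_p$
with value $m$ on $x$ and $y$ is $G$-invariant. Put $\theta_p=\infty$.

\emph{Core V.} Choose $\alpha+\beta$ points of $\Sigma$. Their number is even
and the Jacobian is divisible, so some $q\in\C(\Sigma)^*$ has odd order exactly
at these points. If there are no such points, take $q=1$ when $\tau=0$. When
$\tau=1$, take a nonsquare $q$ coming from a line bundle of order two. Put
\[
F=\C(\Sigma)[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2-q),\qquad f=x_2+ix_3,\qquad
\theta_p=\tfrac12\ord_pq .
\]
The decomposition into harmonic polynomials shows that $F^U=\C(\Sigma)[f]$. Let
$z$ be a local parameter at $p$, and let $m\le\theta_p$. After a ramified base
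change, substitute $x_i=z^my_i$. The equation becomes $\sum y_i^2=qz^{-2m}$. Its
fiber at $z=0$ is a smooth quadric or a quadric cone, hence is reduced and
irreducible. The order along this fiber, normalized to be $1$ on $z$, is
$v_{p,m}$.

Put $m_p=\theta_p-\frac12$ at $\alpha$ of the chosen points, and $m_p=\theta_p$
elsewhere. Then (2) and (5) hold. Let $W$ be the relative spectrum of the sheaf
of algebras with stalks $\{\varphi\in F:v_{p,m_p}(\varphi)\ge0\}$, so that (3)
holds. To see $W$ near $p$, rescale the $x_i$ so that $\ord_pq$ is $0$ or $1$.
If it is $0$, then $W$ is a smooth family of quadrics $G/T^\C$. At each of the
$\alpha$ points, $W$ is the hypersurface $\sum x_i^2=q$, which is locally
$\C^3$. At each of the $\beta$ points, $W$ is locally the quotient of
$\{\sum y_i^2=1\}\times\{\text{disc}\}$ by the free involution
$(y,\sqrt q)\mapsto(-y,-\sqrt q)$. The $T$-fixed points form the cover
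$x_1^2=q$. So $W$ is smooth and (1) holds.

\emph{Core IV.} Take $W=\Sigma\times G/N(T^\C)$. Then $F$ is the even part of
the preceding algebra with $q=1$. Put $f=(x_2+ix_3)^2$ and $m_p=\theta_p=0$, and
restrict the preceding valuations.
\end{proof}

\section{Constructing the cross-section}\label{S:surface}

Fix an admissible diagram, and the data of Proposition \ref{P:models} for its
core. We first distribute the chains over the curve $\Sigma$.

\begin{definition}
An \textbf{arrangement} is a family of continuous, concave, piecewise affine
functions $\Psi_p\colon[0,L]\to\R$, $p\in\Sigma$, almost all zero, with the
following properties.
\begin{enumerate}
\item $\Psi_p'(0)=m_p$. Also $\Psi_p(0)=0$, except at one chosen point, where
the value is $\rho_0$.
\item Cut the sequence of slopes of each $\Psi_p$ at its integer terms, each
such term belonging to both adjacent parts. Discard the parts that consist of a
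single integer. After translation by integers, and with the break points as
levels, the remaining parts are exactly the chains of the diagram.
\end{enumerate}
It is \textbf{allowable} if every slope of $\Psi_p$ other than the first is at
most $\theta_p$.
\end{definition}

Arrangements always exist. Put each rooted chain at the point of its root, and
put each unrooted chain at a separate point with $m_p=0$. The divisor
$\Psi(t)=\sum\Psi_p(t)\,p$ has degree $\rho(t)$. By concavity and admissibility,
$\rho>0$ on $(0,L)$. If $\rho$ vanishes at an endpoint, then $\Sigma=\C P^1$.

\begin{lemma}\label{L:allow}
An allowable arrangement exists if the core is tall, or if it is short and
\textup{(K1)} and \textup{(K2)} hold.
\end{lemma}

\begin{proof}
For a tall core every arrangement is allowable, since $m_p\le\theta_p$. Let the
core be short. An unrooted chain may be placed directly after any closed chain
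that ends below its first level, at the same point of $\Sigma$. If $\delta=1$,
it may also be placed first at $p_0$. Take the steep unrooted chains in
increasing order of $a_1$. By (K2) the $i$-th of them has at least $i$ such
positions, and at most $i-1$ are already occupied. So all of them can be placed
in this way. Put the rooted chains at the points of their roots, and the other
unrooted chains at new points.

There is nothing to check at $p_0$. At any other point, (K1) and the
construction show that the first chain is not steep. So at the first break the
slope drops by $1/(r_pk_1)\ge d/(2r_p)=m_p-\theta_p$.
\end{proof}

Fix any arrangement. Keep its slopes, and let the \textbf{parameter} $c$ vary,
where $c$ consists of $\rho_0$, $L$ and the break points. The requirement that
we still have an arrangement of an admissible diagram, of the same kind (a) or
(b), consists of rational linear equations and strict linear inequalities. Hence
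our parameter is a convex combination
\begin{equation}\label{E:convex}
c=\textstyle\sum\lambda_\nu c_\nu,\qquad\lambda_\nu>0,
\end{equation}
of such parameters $c_\nu$ that are rational.

For a rational parameter $c$, following \cite{IS}, put
\[
\cA=\bigoplus_{N\ge0}\ \bigoplus_{0\le j\le NL}
H^0\bigl(\Sigma,\lfloor N\Psi(j/N)\rfloor\bigr)f^js^N,\qquad S=\Proj\cA ,
\]
where $s$ is a variable and $\cA_0=\C$. The divisors $N\Psi(j/N)$ depend
superadditively and piecewise linearly on $(j,N)$. They are semiample, and ample
for $0<j<NL$. So $\cA$ is finitely generated \cite[Theorem 3.1]{AH}. The grading
by $j$ defines an action of $\C^*$.

For $\varphi=\chi f^js^N\in\cA$ with $N>0$, let $S_\varphi$ be the affine chart
where $\varphi\ne0$. Let $S^+$ be the union of the charts with $j>0$. Put
$a=j/N$, and replace $\varphi$ by a power so that $N\Psi(a)$ is integral. Let
$\Sigma_\varphi$ be the complement of the support of $\dv\chi+N\Psi(a)$. A
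function $\chi'f^i$ is regular on $S_\varphi$ exactly when its product with a
high power of $\varphi$ lies in $\cA$. This gives
\begin{equation}\label{E:chart}
\cO(S_\varphi)=\bigoplus_i
H^0\bigl(\Sigma_\varphi,\lfloor i\Psi'(a^\pm)\rfloor\bigr)f^i .
\end{equation}
Here we take the right derivative for $i>0$ and the left derivative for $i<0$.
The sum is over $i\ge0$ if $a=0$, over $i\le0$ if $a=L$, and over all integers
otherwise. If $\rho(a)>0$, the sets $\Sigma_\varphi$ with this $a$ are affine
and cover $\Sigma$. If $\rho(a)=0$, then $\Sigma_\varphi=\C P^1$.

\begin{lemma}\label{L:surface}
The surface $S^+$ is smooth and does not depend on $c$. It has one fixed point
for each break of each $\Psi_p$, with weights $(-k,k')$ given by the
denominators of the adjacent slopes. Its only other fixed component is a curve
in case \textup{(a)} and a point in case \textup{(b)}. Its other invariant
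curves correspond to the affine pieces of the $\Psi_p$. The curve of a piece of
slope $m=b/k$ has generic stabilizer $\Z_k$, and label $m$ modulo $1$ if
$k\ge2$. The order of $\chi f^i$ along it is $k(\ord_p\chi+mi)$.
\end{lemma}

\begin{proof}
Let $0<a<L$. Let $z$ be a local parameter at $p\in\Sigma_\varphi$, and let
$b/k\ge b'/k'$ be the slopes of $\Psi_p$ on the two sides of $a$. Near $p$ the
algebra \eqref{E:chart} is generated by the monomials $z^lf^i$ with $kl+bi\ge0$
and $k'l+b'i\ge0$. So the chart is locally the toric surface of the cone spanned
by $(k,b)$ and $(k',b')$.

If the slopes are equal, this surface is $\C\times\C^*$. It has a unit of weight
$k$, and the invariant curve has an equation $z^lf^i$ with $kl+bi=1$. This gives
the stabilizer, the label and the order. At a break we have $bk'-b'k=1$. The
toric surface is then $\C^2$, with coordinates $z^bf^{-k}$ and $z^{-b'}f^{k'}$.

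Let $a=L$. In case (a) the last slope $b$ is an integer, and the cone is spanned
by $(1,b)$ and $(0,-1)$. It is smooth, and the second ray gives the fixed curve.
In case (b) the chart is the spectrum of the section ring of $-\Psi'(L)$. This
divisor is linearly equivalent to
$\frac{b_1}{\kappa_1}[0]+\frac{b_2}{\kappa_2}[\infty]$ in a suitable coordinate,
and $b_1\kappa_2+b_2\kappa_1=1$ by (b). So the chart is $\C^2$, with weights
$-\kappa_1,-\kappa_2$.

All these local rings, as subrings of $\C(\Sigma)(f)$, depend only on the slopes.
\end{proof}

\begin{proposition}\label{P:short}
Every admissible diagram with a short core is the diagram of a space.
\end{proposition}

\begin{proof}
First let $c$ be rational. Embed $S$ by $\cA_N$ for a sufficiently divisible
$N$, and take $1/N$ times an $S^1$-invariant Fubini--Study form. The moment map
$h$ is a weighted average of the numbers $j/N$. It vanishes exactly on
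$S\smallsetminus S^+$, so $h\colon S^+\to(0,L]$ is proper. A fixed point in
$S_\varphi$ has level $a$. The reduced space at a rational level $t$ is $\Sigma$
polarized by $\Psi(t)$, so its area is $\rho(t)$.

For general $c$, take the combination \eqref{E:convex} of these K\"ahler forms
on $S^+$. The moment map is again proper onto $(0,L]$. The levels of the fixed
points and the area of the top are linear in the form. The weights and the
normal bundle of the top do not change. These data determine the
Duistermaat--Heckman function. So $S^+$ has the prescribed chains and the
prescribed function $\rho$.

Let $X_0$ be the cross-section of the local model of the core. For small $t>0$,
the level sets $h^{-1}(t)$ in $X_0$ and in $S^+$ are Seifert fibrations over the
sphere. By Proposition \ref{P:table} they have the same labels and the same
Euler number, which is given by $e$. So they are equivariantly diffeomorphic,
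preserving orientation. Their reduced spaces have the same area $et$. By Moser's
argument for basic forms, the diffeomorphism can be chosen to match the
restrictions of the symplectic forms. By the equivariant coisotropic embedding
theorem, it extends to an isomorphism of neighborhoods. Now glue the part of the
local model below level $t$ to the part of $K\times_TS^+$ above level $t$.
\end{proof}

\section{Constructing the threefold}\label{S:threefold}

Assume now that the arrangement is allowable. Let $c$ be rational. For $N\ge0$,
let $R_N$ be the set of $\varphi\in F$ with the following two properties.
\begin{itemize}
\item The $G$-module generated by $\varphi$ has highest weights at most $dNL$.
\item $v_{p,m}(\varphi)+Nb\ge0$ for every affine piece $t\mapsto mt+b$ of every
$\Psi_p$ with $m\le\theta_p$.
\end{itemize}
Then $R=\bigoplus R_Ns^N$ is a graded $G$-algebra.

\begin{lemma}\label{L:ring}
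We have $R^U=\cA$, and $R$ is finitely generated.
\end{lemma}

\begin{proof}
A concave function is the minimum of its affine pieces. So $\chi f^js^N$ lies in
$\cA$ exactly when $0\le j\le NL$ and $\ord_p\chi+mj+Nb\ge0$ for all pieces. By
allowability, the only pieces left out in the definition of $R_N$ are first
pieces $m_pt$ for a short core. Their inequalities hold on all of $F^U$, and
$\cA\subset F^U[s]$, by Proposition \ref{P:models}(3). So $R^U=\cA$. The
$G$-spans of finitely many generators of $\cA$ generate a $G$-subalgebra that
contains $R^U$, and hence equals $R$.
\end{proof}

Put $Y=\Proj R$. For $\varphi=\chi f^js^N\in\cA$ let $Y_\varphi$ be its affine
chart, and let $Y^+$ be the union of the charts with $j>0$.

\begin{lemma}\label{L:threefold}
The union of the charts with $j=0$ is $W$, and $Y=W\cup G\cdot Y^+$. The
$G$-variety $Y$ is smooth. Neither $Y$ nor $Y^+$ depends on $c$.
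\end{lemma}

\begin{proof}
If $j=0$, then $\varphi$ is $G$-invariant and $\cO(Y_\varphi)$ is a
$G$-submodule of $F$. Its $U$-invariants are given by \eqref{E:chart} with
$a=0$. By Proposition \ref{P:models}(3), $Y_\varphi$ is $W$ for a short core and
$W|_{\Sigma_\varphi}$ for a tall core. The $G$-translates of all the charts
cover $Y$, because the translates of $\cA$ span $R$.

Let $j>0$. Let $\partial_\pm$ be the raising and lowering derivations of
$\mathfrak{sl}(2,\C)$, and put
\[
\zeta_\varphi=\frac{\partial_-\varphi}{dj\,\varphi}.
\]
Then $\partial_+\zeta_\varphi=1$. The derivation $\partial_+$ is locally
nilpotent on $\cO(Y_\varphi)$, with kernel $\cO(S_\varphi)$. Hence
$\cO(Y_\varphi)=\cO(S_\varphi)[\zeta_\varphi]$, that is,
$Y_\varphi=S_\varphi\times\C$. Since $S^+$ and $W$ are smooth, so is $Y$.

Let $\varphi'$ be another such element, for a possibly different parameter. We
claim that $\eta=\zeta_\varphi-\zeta_{\varphi'}$ is regular on
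$S_\varphi\cap S_{\varphi'}\subset S^+$. For a tall core, $\C(\Sigma)$ is fixed
by $G$, so $\eta=0$. For a short core, $\eta$ is $U$-invariant of weight $-2$.
So it has the form $\chi f^{-2/d}$, and its poles are invariant curves. It
vanishes along the fixed curve, if there is one. Consider the curve of a piece
of $\Psi_p$ with slope $m$.
\begin{itemize}
\item If $m\le\theta_p$, then $v_{p,m}$ is $G$-invariant, so $\partial_-$ does
not decrease it on $F$. Hence $v_{p,m}(\eta)\ge0$.
\item If $m>\theta_p$, the piece is $m_pt$. The curve meets
$S_\varphi\cap S_{\varphi'}$ only if the binary forms underlying $\varphi$ and
$\varphi'$ do not vanish on the lines over $p$; see \eqref{E:line} and
\eqref{E:chart}. In that case $\eta$ has no pole along these lines.
\end{itemize}
By Lemma \ref{L:surface} this proves the claim. So the local rings of $Y^+$, as
subrings of $\C(W)$, do not depend on $c$. The same then holds for
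$W\cup G\cdot Y^+=Y$.
\end{proof}

We use the following standard facts about a smooth projective $G$-variety $Y$
with an invariant K\"ahler form \cite{Ki, Sj}. For the product in (Q3), see also
\cite{GJS}. Let $Y^{ss}$ be the set of points whose $G$-orbit closure meets
$\Phi^{-1}(0)$.
\begin{enumerate}
\item[(Q1)] The complement of $Y^{ss}$ is the $G$-saturation of the set of
points that flow down, under the gradient of $H$, to a fixed point with $H>0$.
\item[(Q2)] An orbit is closed in $Y^{ss}$ exactly when it meets $\Phi^{-1}(0)$.
The intersection is then one $K$-orbit, the $G$-orbit is its complexification,
and the symplectic slice is the normal space to the $G$-orbit.
\item[(Q3)] For a Fubini--Study form, $Y^{ss}$ is the semistable set of
invariant theory. Moreover, the symplectic quotient of $Y\times\C^2$ at zero is
homeomorphic to $\Proj(R\otimes\cO(\C^2))^G$, where $R$ is the homogeneous
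coordinate ring. The homeomorphism is biholomorphic where $K$ acts freely.
\end{enumerate}

\begin{proposition}\label{P:kahler}
If an admissible diagram has an allowable arrangement, then it is the diagram of
$Y$ for some invariant K\"ahler form.
\end{proposition}

\begin{proof}
First let $c$ be rational. Embed $Y$ by $R_N$ for a sufficiently divisible $N$,
and take $1/N$ times a $K$-invariant Fubini--Study form. Then $Y^{ss}=W$. By
(Q2), the zero fiber has the prescribed local models, genus and $\tau$.

Let $u_0\in\C^2$ be a unit vector fixed by $U$. Evaluation at $u_0$ identifies
$(R\otimes\cO(\C^2))^G$ with $R^U=\cA$, and takes the degree on $\C^2$ to the
weight $dj$. By (Q3), the symplectic quotient of $Y\times\C^2$ is $S$, and the
part where $u\neq0$ is $S^+$. On that part $K$ acts freely. Each orbit there has
a unique representative $(x,\sqrt{H(x)/\pi}\,u_0)$ with $x\in X$. So $X$ is
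equivariantly symplectomorphic to $S^+$ with its quotient K\"ahler form. In
particular the principal stabilizer is $\Z_d$. A fixed point in $Y_\varphi$ has
$H=dj/N$, so its level is $a$. The reduced space at a rational level $t$ is
$\Sigma$ polarized by $\Psi(t)$. By Lemma \ref{L:surface}, $Y$ has the
prescribed diagram.

For general $c$, let $\omega_\nu$ be the form just constructed for $c_\nu$ in
\eqref{E:convex}. All these forms live on the same $G$-variety $Y$. Put
$\omega=\sum\lambda_\nu\omega_\nu$, so that $H=\sum\lambda_\nu H_\nu$. At a
$T$-fixed point, $H_\nu$ is positive exactly when the point lies in $Y^+$. It is
negative exactly when the Weyl image of the point lies in $Y^+$. So $H$ has the
same sign as every $H_\nu$ at each fixed point. The gradient flow is the action
of $\R_{>0}\subset T^\C$ for all these forms. By (Q1) we again have $Y^{ss}=W$,
so the zero fiber has the same type.

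The fixed components in the cross-section, with their weights and normal
bundles, are the same for $\omega$ as for $\omega_\nu$. We check that the edges
join the same vertices. Let $x$ be a vertex with weights $(-k,k')$ and $k\ge2$.
Let $C$ be the component through $x$ of the fixed set of $\Z_{dk}$ in $Y$. If
$dk>2$, then $C$ is a sphere by \eqref{E:weights}, and
$\Phi(C)\subset\mathfrak t^*$. If $dk=2$, then $C$ is a connected Hamiltonian
$K$-manifold. In both cases $C\cap X$ is connected. So the edge below $x$ ends
at a vertex $y$ exactly when $y\ne x$ lies on $C$. This condition does not
involve the form.

Thus the chains have the same fractions for $\omega$ as for $\omega_\nu$. The
slopes of $\rho$ are also the same, since they are determined by the normal
bundle of the top and the weights at the vertices. Finally, the levels of the
vertices, $L$, and the area $\rho(L)$ of the top are linear in the form. They
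determine $\rho_0$ by \eqref{E:rho}. So $(Y,\omega)$ has parameter $c$.
\end{proof}

\section{Proofs of the classification and of the K\"ahler criterion}

\begin{proof}[Proof of Theorem A]
The diagram of a space is admissible by Lemma \ref{L:top} and Proposition
\ref{P:table}. It determines the space by Corollary \ref{C:unique}. An
admissible diagram with a short core occurs by Proposition \ref{P:short}. One
with a tall core occurs by Lemma \ref{L:allow} and Proposition \ref{P:kahler}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{P:necessary}.
Assume (3). If the zero fiber is empty, apply Proposition \ref{P:empty}.
Otherwise Lemma \ref{L:allow} and Proposition \ref{P:kahler} give a projective
$G$-threefold, with an invariant K\"ahler form, that has the same diagram as
$M$. It is isomorphic to $M$ by Corollary \ref{C:unique}.
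\end{proof}

\begin{proof}[Proof of Corollary \ref{C:chern}]
We may assume that the core is short. Let $x$ be the first vertex of a chain
other than the exception in (K1), with weights $(-k,k')$. Then
$k'\equiv2/d\pmod k$. This is trivial for $k=1$. For $k\ge2$, both sides are the
normal weight of the edge below $x$, by the proof of Proposition \ref{P:table}.
If the chain were steep, we would have $k'\ge2/d+k$. Then \eqref{E:weights}
would give
\[
\langle c_1(M),K\cdot x\rangle=2+dk-dk'\le0 ,
\]
contrary to the hypothesis. So no such chain is steep, and (K1) and (K2) hold.
\end{proof}

\section{Examples and a non-K\"ahler action on a toric threefold}

\begin{example}
Every short core occurs in a space that is not invariantly K\"ahler. Extend each
root to a closed chain, and add two copies of the chain $1>\frac23>\frac12>0$.
Choose all levels so close to $L$ that $\rho(L)>0$, with the first levels of the
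two added chains below all the others. The diagram is admissible and violates
(K2).
\end{example}

\begin{example}
Woodward's $\operatorname{U}(2)$-manifold $H_n$ has as moment polytope the
trapezoid with vertices $(0,0)$, $(a,0)$, $(0,-b)$ and $(a+nb,-b)$. For $n\ge2$
it has no $\operatorname{U}(2)$-invariant compatible complex structure \cite{W}.
As an $\Su(2)$-manifold it has core I with trivial $\Gamma$, and $L=a+(n+1)b$.
Its chains are $1>0$ at level $b$ and $1>\frac n{n+1}$ at level $a$. So for
$n\ge2$ it has an $\Su(2)$-invariant compatible complex structure exactly when
$b<a$. Thus the levels in (K2) do matter. For $n=2$, the inequality $b<a$ is the
one that Lindsay and Panov \cite{LP} showed to be necessary for any compatible
K\"ahler structure.
\end{example}

\begin{proof}[Proof of Theorem C]
View $\C P^3$ as the projective space of binary cubics, with unitary coordinates
of weights $3,1,-1,-3$. The center of $K$ acts trivially, and $d=2$. The cubic
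$x^3+y^3$ has the dihedral group of order six as its stabilizer in $\So(3)$. So
the core is of type I, with roots $\frac12,\frac12,\frac13$. The only vertex is
$[0:1:0:0]$, and it has weights $(-2,1)$. The chains are therefore $(\frac12)$,
$(\frac13)$ and $(\frac12>0)$.

Let $M$ be the $K$-equivariant symplectic blowup of size $\epsilon$ along the
orbit of the vertex. The vertex is replaced by two vertices, with weights
$(-2,3)$ and $(-3,1)$. The third chain becomes $\frac12>\frac13>0$. It is rooted
and steep, so (K1) fails.

The same is true for any other invariant symplectic form on $M$. Indeed, the
orbit with dihedral stabilizer must lie in the zero fiber, because this group
fixes no nonzero vector. So the core is unchanged. The three edges that leave
this orbit are determined by the orbit types. Two of them end at the same fixed
point, which must be the top. The third ends at a different fixed point, whose
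weights have absolute values $2$ and $3$. That point is then a vertex with
weights $(-2,3)$. By Theorem B, the action on $M$ preserves no K\"ahler
structure.

It remains to identify $M$. For $|u_1|^2+|u_2|^2=1$, the orbit that we blew up
is parametrized by the unit vectors
\[
o(u)=\bigl(-\sqrt3\,u_1^2\bar u_2,\ u_1(|u_1|^2-2|u_2|^2),\
u_2(2|u_1|^2-|u_2|^2),\ \sqrt3\,\bar u_1u_2^2\bigr).
\]
The vectors $l(u)=(0,u_1,u_2,0)$ parametrize a coordinate line. Put
\[
z_t(u)=\cos t\cdot o(u)+i\sin t\cdot l(u),\qquad0\le t\le\pi/2 .
\]
The middle coordinates of $o(u)$ are real multiples of those of $l(u)$. So in
each coordinate, $|z_t|^2=\cos^2t\,|o|^2+\sin^2t\,|l|^2$. Hence $z_t(u)$ is a
unit vector, and $H(z_t(u))=|u_1|^2-|u_2|^2$, since both statements hold for $o$
and for $l$. Thus $z_t$ defines a $T$-equivariant map $\C P^1\to\C P^3$ that
intertwines the moment maps of $T$. Such a map pulls the symplectic form back to
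the standard one, as we see by contracting with the generator of $T$. For $t=0$
it is the embedding of the orbit. For $t>0$ it is also injective: $H$ determines
$|u_1|$ and $|u_2|$, and the middle coordinates, which are nonzero multiples of
$u_1$ and $u_2$, then determine $[u]$.

So the orbit is isotopic to a coordinate line through $T$-invariant embedded
symplectic spheres. Choose $T$-invariant data for the blowup construction of
\cite{Mc} along this isotopy, $K$-invariant at one end and toric at the other.
For small $\epsilon$ we obtain a smooth family of compact Hamiltonian
$T$-manifolds with constant symplectic class. By the equivariant Moser theorem,
$M$ is $T$-equivariantly symplectomorphic to the toric blowup of the line.
\end{proof}

\end{document}
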